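\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title[Equal pairwise least common multiples]{Sets of integers without equal pairwise least common multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f_k(n)$ be the largest size of a subset of $[n]$ in which no $k$ distinct elements have pairwise the same least common multiple. Erd\H{o}s asked for estimates of this function, and in particular whether $f_3(n)=o(n)$. We prove that
\[
\frac{n}{(\log n)^{0.0042}}\ll f_3(n)\ll\frac{n}{(\log\log n)^{0.035}}.
\]
This answers the question with an explicit rate, and determines $f_3(n)$ up to a factor $(\log n)^{0.0042}$. For every $k\ge4$ we show that $f_k(n)/n$ tends to a limit $c_k\in(0,1)$, which we express through finite extremal problems.
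\end{abstract}

\section{Introduction}

Sets of integers avoiding the system
\begin{equation}\label{eq-system}
\lcm(a_1,a_2)=\lcm(a_1,a_3)=\dots=\lcm(a_{k-1},a_k)
\end{equation}
have been studied since a 1964 paper of Erd\H{o}s \cite{Er64}. The case $k=3$ is Problem 536 in the collection \cite{Bloom}. We use the following terminology.

For $k\ge3$, a set of $k$ distinct positive integers is an \emph{lcm $k$-tuple} if all of its $\binom k2$ pairs have the same least common multiple. For instance, $\{6,10,15\}$ is an lcm triple. Let $f_k(n)$ be the largest size of a set $A\subseteq[n]$ containing no lcm $k$-tuple.

When $k\geq4$, a positive proportion of the integers can be kept \cite{Er70}.

\begin{theorem}[Erd\H{o}s]
For every $k\ge4$ we have $f_k(n)\gg n$.
\end{theorem}

Erd\H{o}s asked whether $f_3(n)=o(n)$. An early lower bound was given in \cite{AG}.

\begin{theorem}[Abbott, Gardner]
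We have $f_3(n)\ge(1-o(1))\frac{n\log\log n}{\log n}$.
\end{theorem}

Weisenberg (see \cite{Bloom}) replaced $\log\log n$ here by an arbitrarily large power of it, and also obtained an upper bound $cn$ with $c<1$. A 2026 manuscript of Wang \cite{Wang} proposes a proof of $f_3(n)=o(n)$. We have not been able to consult its text. As we recall its summary, it applies the cap set theorem to cubes formed by pair products of nearly equal size, uses a second moment argument, and states no rate of decay. The qualitative statement and this use of cubes should be credited to that work. Our proofs do not depend on it.

For the related problem of maximizing $\sum_{a\in A}1/a$, see Tang and Zhang \cite{TZ}. Upper bounds for this sum do not bound $f_k(n)$, because the whole interval $(n/2,n]$ has a bounded sum of reciprocals.

We now state our results. For $k=3$ we have the following upper bound:

\begin{theorem}\label{thm-upper}
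We have
\[
f_3(n)\ll\frac{n}{(\log\log n)^{0.035}}.
\]
\end{theorem}

In the other direction, we gain almost a whole factor $\log n$. Let
\[
\beta:=1-\frac{1+\log\log3}{\log3}=0.00415\dots
\]

\begin{theorem}\label{thm-lower}
We have
\[
f_3(n)\ge\frac{n}{(\log n)^{\beta}}\exp\left(-O\left(\sqrt{\log\log n}\,\log\log\log n\right)\right).
\]
\end{theorem}

These bounds differ by a factor $(\log n)^{\beta+o(1)}$, and we do not determine the exact order of $f_3(n)$. For all other values of $k$ we obtain an asymptotic formula:

\begin{theorem}\label{thm-k4}
For every $k\ge4$ there is a constant $0<c_k<1$ such that
\[
f_k(n)=(c_k+o(1))n.
\]
It is the infimum over $H$ of the numbers $\gamma_{k,H}$ defined in \eqref{eq-gamma}.
\end{theorem}

Our starting point is the treatment of the equation $a_1a_2a_3=x^3$ by Fleiner, Juh\'asz, K\"ov\'er, Pach and S\'andor \cite[Theorems 6 and 7]{FJKPS}. They fix the rough part of an integer and view the possible smooth parts as points of $\mathbb F_3^r$, so that lines give forbidden triples. Letting $r$ grow, they obtain a limiting density. (For finitely many patterns, splitting off the smooth part goes back to \cite{GSW}.) We follow this scheme in Theorems~\ref{thm-upper} and~\ref{thm-k4}.

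For lcm triples the exponents of single primes cannot serve as coordinates, since $A$ may lie in $(n/2,n]$. Each of our coordinates is a long block of primes, and its three values are integers of almost the same size. The main work is to show that almost all of the natural measure on a block splits into such triples (Lemma~\ref{lem-block}). The threshold $\log3>1$, the geometrically growing blocks and the estimate in Lemma~\ref{lem-collision} follow the work of Maier and Tenenbaum \cite{MT} on close divisors.

Theorem~\ref{thm-lower} uses integers with no two close divisors. The exponent $\beta$ in the lower bound for their number is due to Stef \cite{Stef} (see also \cite{TenSurvey}), and we include a short proof. Sawin \cite{Sawin} recently applied Stef's method to a problem on unit fractions, and the weights in Lemma~\ref{lem-three} are of the same kind as his.

\medskip
\textbf{Notations.} We write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. The symbols $\ll$, $\gg$, $\asymp$ and $O$ have their usual meaning, with subscripts showing dependence on parameters. The letter $p$ always denotes a prime, and the \emph{level} of $p$ is $\log\log p$. We write $\Omega(a,y)$ for the number of prime factors $p\le y$ of $a$, counted with multiplicity.

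For a finite set $P$ of primes, $S(P)$ is the set of squarefree integers composed of primes from $P$. We put
\[
V(P)=\prod_{p\in P}\left(1+\frac1p\right)^{-1},\qquad \mu_P(s)=\frac{V(P)}{s}\quad(s\in S(P)).
\]
Then $\mu_P$ is a probability measure, under which the events $p\mid s$ are independent and have probability $1/(p+1)$.

\section{Combinatorial and arithmetic lemmas}

First we describe the solutions of \eqref{eq-system}.

\begin{lemma}\label{lem-shape}
The integers $a_1,\dots,a_k$ form an lcm $k$-tuple if and only if
\[
a_i=t\prod_{j\ne i}x_j\qquad(1\le i\le k)
\]
for a positive integer $t$ and distinct, pairwise coprime positive integers $x_1,\dots,x_k$. In this case $a_i/a_j=x_j/x_i$.
\end{lemma}

\begin{proof}
If $x$ and $y$ divide $M$, then $\lcm(M/x,M/y)=M/\gcd(x,y)$. Given an lcm $k$-tuple with common least common multiple $M$, the numbers $x_i=M/a_i$ are therefore pairwise coprime, so their product divides $M$. For the converse, take $M=tx_1\cdots x_k$.
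\end{proof}

We call $\max x_i$ the \emph{height} of the tuple.

The next result was proved by Ellenberg and Gijswijt \cite{EG}, using the method of Croot, Lev and Pach \cite{CLP}. A \emph{line} in $\mathbb F_3^d$ consists of three distinct points which, in each coordinate, are either all equal or all different.

\begin{lemma}\label{lem-cap}
A subset of $\mathbb F_3^d$ containing no line has $O(2.756^d)$ elements.
\end{lemma}

We also use some standard estimates.

\begin{lemma}\label{lem-standard}
The following hold.
\begin{enumerate}
\item We have $\sum_{p\le x}\frac{\log p}{p}\ll\log x$ and $\sum_{p\le x}\frac1p=\log\log x+c+O((\log x)^{-2})$ with a constant $c$.
\item If $Y$ is large and $Y^{-1/2}\le\eta\le1$, then
\[
\sum_{Y<\log p\le Y+\eta}\frac1p\asymp\frac\eta Y,\qquad\text{and}\qquad
\sum_{\substack{\log p\in I\\ \log p>Y}}\frac1p\ll\frac\eta Y
\]
for every real interval $I$ of length at most $4\eta$.
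\item If $h$ is multiplicative and $0\le h\le1$, then for $x\ge1$
\[
\sum_{m\le x}h(m)\ll x\exp\Bigl(-\sum_{p\le x}\frac{1-h(p)}p\Bigr).
\]
\item For $y\ge16$, the number of $a\le n$ with $\Omega(a,y)>1.1\log\log y$ is $O(n/\log\log y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Prime Number Theorem with the classical error term, and (2) follows from (1). Part (3) is a consequence of \cite[Theorem III.3.5]{Ten}. Part (4) follows from the Tur\'an--Kubilius inequality \cite[Chapter III.3]{Ten}.
\end{proof}

The next two lemmas are needed for Theorem~\ref{thm-upper}. Fix
\[
K=11.2,\qquad \lambda=0.9999,\qquad\text{so that}\qquad \lambda\Bigl(1-\frac1K\Bigr)\log3>1.
\]
Let $\ell$ be large, put $\eta=1/\ell$, and let $\ell-\sqrt\ell\le u\le\ell$. For a fixed $g>0$, let $B$ be the set of primes with level in $(\ell/K,u-g]$, and let $J=\lfloor u-\ell/K\rfloor$.

Given $D>0$, call $s\in S(B)$ \emph{regular} if, for every integer $0\le j\le J$, it has at least $\lambda j-D$ prime factors of level greater than $u-j$. For $\sigma\in\{-1,0,1\}^B$ write
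\[
\Lambda(s,\sigma)=\sum_{p\mid s}\sigma_p\log p.
\]

\begin{lemma}\label{lem-collision}
Let $s$ have distribution $\mu_B$, let $\sigma,\sigma'$ be uniform in $\{-1,0,1\}^B$, and let these three be independent. For all $g,\delta>0$ there is a $D$ such that, for all large $\ell$ and all $u$ as above,
\begin{enumerate}
\item $\PP(s\text{ is not regular})\le\delta$;
\item $\PP\bigl(s\text{ is regular and }|\Lambda(s,\sigma)-\Lambda(s,\sigma')|\le2\eta\bigr)\ll_D\eta e^{-u}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z_j$ count the prime factors of $s$ of level greater than $u-j$. For $0\le j\le J$, this is a sum of independent indicators with $\EE Z_j\ge j-g-O(1)$. Hence
\[
\PP(Z_j<\lambda j-D)\le\lambda^{D-\lambda j}\,\EE\lambda^{Z_j}\le\lambda^{D-\lambda j}e^{-(1-\lambda)\EE Z_j}\ll_g\lambda^De^{-j(1-\lambda+\lambda\log\lambda)}.
\]
Since $1-\lambda+\lambda\log\lambda>0$, the sum over $j$ is $O_g(\lambda^D)$. This is at most $\delta$ for large $D$.

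(2) Put $\tau_p=\sigma_p-\sigma'_p$ if $p\mid s$, and $\tau_p=0$ otherwise. Let $\mathcal E_j$ be the event that $Z_j\ge\lambda j-D$ and $\tau_p=0$ for all $p$ of level greater than $u-j$. Given $s$, each $p\mid s$ has $\tau_p=0$ with probability $1/3$, independently. Thus $\PP(\mathcal E_j)\le3^{D-\lambda j}$.

Let $Y_j$ be the sum of $\tau_p\log p$ over the primes of level at most $u-j$. Let $\mathcal G_j$ be the event that $|Y_j|\le2\eta$ and $\tau_p\ne0$ for some $p$ with level in $(u-j-1,u-j]$. Fix such a prime $p\in B$ and a value $v\in\{\pm1,\pm2\}$, and write $Y_j'=Y_j-\tau_p\log p$. As $Y_j'$ is independent of the variables belonging to $p$,
\begin{align*}
\PP(\tau_p=v,\ |Y_j|\le2\eta)&\le\frac1{p+1}\,\PP(|v\log p+Y_j'|\le2\eta)\\
&=\frac1p\,\PP(p\nmid s,\ |v\log p+Y_j'|\le2\eta)\le\frac1p\,\PP(|v\log p+Y_j|\le2\eta).
\end{align*}
We sum over $p$ and $v$, and apply Lemma~\ref{lem-standard} (2) for each value of $Y_j$. This gives $\PP(\mathcal G_j)\ll\eta e^{j-u}$.

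Suppose that the event in (2) occurs. If every $\tau_p$ vanishes, then $\mathcal E_J$ occurs. Otherwise, the largest $p$ with $\tau_p\ne0$ shows that $\mathcal E_j\cap\mathcal G_j$ occurs for some $0\le j\le J$. The events $\mathcal E_j$ and $\mathcal G_j$ involve disjoint sets of primes, so they are independent. The probability in question is therefore
\[
\ll_D3^{-\lambda J}+\eta e^{-u}\sum_{j\ge0}\left(e\,3^{-\lambda}\right)^j.
\]
The series converges because $\lambda\log3>1$. Finally, $J\ge(1-1/K)\ell-\sqrt\ell-1$, so our choice of $K$ and $\lambda$ gives $3^{-\lambda J}\le e^{-\ell}/\ell\le\eta e^{-u}$ for large $\ell$.
\end{proof}

The following lemma provides one coordinate of our copy of $\mathbb F_3^d$.

\begin{lemma}\label{lem-block}
Let $\eps>0$, let $\ell\ge\ell_0(\eps)$, and let $P$ be the set of primes with level in $(\ell/K,\ell]$. There is a random set $T\subseteq S(P)$ such that
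\begin{enumerate}
\item $T$ is either a singleton or an lcm triple, and $\max T\le e^{1/\ell}\min T$;
\item $\PP(|T|=3)\ge1-\eps$;
\item a uniformly chosen element of $T$ has distribution $\mu_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $5\delta+12\sqrt\delta\le\eps$. Let $g$ be large in terms of $\delta$, and take $D$ from Lemma~\ref{lem-collision}. We write $\mu=\mu_P$. Expectations of functions on $S(P)$ are taken with respect to $\mu$.

\smallskip
\emph{Step 1: a random triple.} Fix $u\in[\ell-\sqrt\ell,\ell-2]$ and let $B$ be as above. Put $U=e^u$ and
\[
W=\{p:\ U<\log p\le4U\}.
\]
Then $B$ and $W$ are disjoint subsets of $P$. Consider the following experiment.

Independently for each $p\in B$, put $p$ into one of four classes, each with probability $\frac1{3(p+1)}$, and into none of them with the remaining probability. Let $t_0,x_0,y_0,z_0$ be the products of the four classes. Each of
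\begin{equation}\label{eq-bodies}
t_0y_0z_0,\qquad t_0x_0z_0,\qquad t_0x_0y_0
\end{equation}
has distribution $\mu_B$. Independently, choose $t_1$ with distribution $\mu_{P\setminus B}$. The experiment fails if one of the numbers \eqref{eq-bodies} is not regular, or if $\max(x_0,y_0,z_0)>e^U$.

If it has not failed, choose $\xi$ uniformly from the real interval $[2U,3U]$. Then choose primes $p_1,p_2,p_3$ independently, subject to
\[
\log(p_1x_0),\ \log(p_2y_0),\ \log(p_3z_0)\in(\xi,\xi+\eta],
\]
each with probability proportional to its reciprocal. All candidates lie in $W$. By Lemma~\ref{lem-standard} (2), candidates exist, and a given candidate $p$ is chosen with probability $O(U/(\eta p))$. The experiment also fails if two of $p_1,p_2,p_3$ coincide, or if one of them divides $t_1$.

In case of success, put $t=t_0t_1$, $x=p_1x_0$, $y=p_2y_0$, $z=p_3z_0$ and
\[
a=tyz,\qquad b=txz,\qquad c=txy.
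\]
By Lemma~\ref{lem-shape}, these form an lcm triple in $S(P)$, and their ratios are at most $e^\eta$. The experiment is symmetric in $a,b,c$.

We have $\EE\log x_0\le\sum_{p\in B}(\log p)/p\ll e^{-g}U$. By Markov's inequality, $\max(x_0,y_0,z_0)>e^U$ has probability at most $\delta$ if $g$ is large. Irregularity has probability at most $3\delta$. The last kind of failure has probability $o(1)$, since the primes in $W$ exceed $e^U$. So the experiment fails with probability at most $5\delta$.

\smallskip
\emph{Step 2: the distribution of $a$.} For $s\in S(P)$ define
\[
w_u(s)=\frac{\PP(\text{success and }a=s)}{\mu(s)},\qquad\text{so that}\qquad1-5\delta\le\EE w_u\le1.
\]
The part of $t_1$ outside $W$ is independent of the rest of the experiment and has distribution $\mu_{P\setminus(B\cup W)}$. Hence $w_u(s)$ depends only on the prime factors of $s$ in $B\cup W$.

In case of success, the part of $a$ outside $W$ is $t_0y_0z_0$ times the part of $t_1$ outside $W$. Without conditioning on success, this product has distribution $\mu_{P\setminus W}$. It follows that
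\begin{equation}\label{eq-cond}
\EE\bigl(w_u\ \big|\ \text{the prime factors outside }W\bigr)\le1.
\end{equation}

We claim that
\begin{equation}\label{eq-second}
\EE w_u^2\ll_D1.
\end{equation}
Let $q,r\in W$ be distinct, and condition on $t_0,x_0,y_0,z_0$. The event $(p_2,p_3)=(q,r)$ requires $|\log(q/r)+\log(y_0/z_0)|\le\eta$, and it confines $\xi$ to an interval of length at most $\eta$. So its probability is
\[
\ll\frac\eta U\cdot\frac U{\eta q}\cdot\frac U{\eta r}=\frac U{\eta qr}.
\]
Let $s_B$ be the part of $s$ composed of primes from $B$. Given $t_0y_0z_0=s_B$, the number $\log(y_0/z_0)$ is distributed as $\Lambda(s_B,\sigma)$ with $\sigma$ uniform. Moreover, if $qr\mid s$, then
\[
\PP\Bigl(t_1=\frac s{s_Bqr}\Bigr)=qr\,\mu_{P\setminus B}\Bigl(\frac s{s_B}\Bigr).
\]
Writing $\theta(s_B,q,r)=\PP_\sigma\bigl(|\log(q/r)+\Lambda(s_B,\sigma)|\le\eta\bigr)$, we obtain
\[
w_u(s)\ll\frac U\eta\,\mathbf 1_{s_B\text{ regular}}\sum_{\substack{q,r\in W,\ q\ne r\\ qr\mid s}}\theta(s_B,q,r).
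\]

Let $Z$ be the number of prime factors of $s$ in $W$. The last sum has at most $Z^2$ terms. As $\sum_{p\in W}1/p\ll1$, we have
\[
\EE\bigl(Z^2\mathbf 1_{qr\mid s}\bigr)\le\frac{\EE(Z+2)^2}{qr}\ll\frac1{qr}.
\]
The prime factors in $W$ are independent of $s_B$, so the Cauchy--Schwarz inequality yields
\[
\EE w_u^2\ll\frac{U^2}{\eta^2}\,\EE\Bigl(\mathbf 1_{s_B\text{ regular}}\sum_{q,r\in W}\frac{\theta(s_B,q,r)^2}{qr}\Bigr).
\]
For independent uniform $\sigma,\sigma'$, the number $\theta(s_B,q,r)^2$ is at most the probability that both
\[
|\log(q/r)+\Lambda(s_B,\sigma)|\le\eta\qquad\text{and}\qquad|\Lambda(s_B,\sigma)-\Lambda(s_B,\sigma')|\le2\eta.
\]
For fixed $s_B$ and $\sigma$, the sum of $1/(qr)$ over the pairs satisfying the first condition is $O(\eta/U)$, by Lemma~\ref{lem-standard} (2). The event that $s_B$ is regular and the second condition holds has probability $O_D(\eta/U)$, by Lemma~\ref{lem-collision} (2). This proves \eqref{eq-second}.

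\smallskip
\emph{Step 3: averaging over $u$.} Let $I=\lfloor\sqrt\ell/2\rfloor$, and let $w$ be the average of the functions $w_u$ over $u=\ell-2,\ell-4,\dots,\ell-2I$. If $u'<u$ are two of these values, then $w_{u'}$ does not depend on the primes in the set $W$ belonging to $u$, because $4<e^2$. Hence \eqref{eq-cond} gives $\EE(w_{u'}w_u)\le\EE w_{u'}\le1$. Together with \eqref{eq-second}, this shows that $\EE w^2\le1+O_D(1/I)$. For large $\ell$ we get $\EE(w-1)^2\le11\delta$, and so
\begin{equation}\label{eq-flat}
\EE(w-1)_+\le4\sqrt\delta.
\end{equation}

\smallskip
\emph{Step 4: correcting the distribution.} Run the experiment with $u$ chosen uniformly from these $I$ values. Let $\nu(T)$ be the probability that it succeeds and produces the triple $T$. By symmetry, $\frac13\sum_{T\ni s}\nu(T)=w(s)\mu(s)$. Put
\[
\nu'(T)=\frac{\nu(T)}{\max\bigl(1,\max_{s\in T}w(s)\bigr)}.
\]
Then $\frac13\sum_{T\ni s}\nu'(T)\le\mu(s)$ for every $s$. By \eqref{eq-flat},
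\[
\sum_T\bigl(\nu(T)-\nu'(T)\bigr)\le\sum_{T:\,\nu(T)>0}\nu(T)\sum_{s\in T}\Bigl(1-\frac1{w(s)}\Bigr)_+=3\,\EE(w-1)_+\le12\sqrt\delta.
\]
Therefore $\sum_T\nu'(T)\ge1-5\delta-12\sqrt\delta\ge1-\eps$.

Now select each triple $T$ with probability $\nu'(T)$, and each singleton $\{s\}$ with probability $\mu(s)-\frac13\sum_{T\ni s}\nu'(T)$. These numbers are nonnegative and add up to $1$. The resulting random set has the three required properties.
\end{proof}

For Theorem~\ref{thm-k4} we need to know that a product of three large factors of similar size rarely divides an integer.

\begin{lemma}\label{lem-three}
Let $R\ge2$ and $\eps>0$. There is an $H$ such that, for all large $n$, at most $\eps n$ integers $a\le n$ have a divisor $x_1x_2x_3$ with
\[
H<\max(x_1,x_2,x_3)\le R\min(x_1,x_2,x_3).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-standard} (4) with $y=y_i=\exp(\exp(1.1^i))$ for all $i\ge i_0$. If $i_0$ is large, then all but $\eps n/2$ integers $a\le n$ satisfy
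\begin{equation}\label{eq-normal}
\Omega(a,X)\le1.21\log\log X\qquad\text{for every }X\ge y_{i_0}.
\end{equation}
Let $H\ge y_{i_0}$. We count the integers $a=tx_1x_2x_3$ of the stated form that satisfy \eqref{eq-normal}.

Let $X=2^j$ be such that $X/2<\max x_i\le X$. Then $t\le M_j:=8R^3n/X^3$, so only the values of $j$ with $M_j\ge1$ occur. By \eqref{eq-normal} and Lemma~\ref{lem-standard} (3), the number of integers belonging to a given $j$ is at most
\[
(\log X)^{1.21\log4}\Bigl(\sum_{x\le X}4^{-\Omega(x,X)}\Bigr)^3\sum_{t\le M_j}4^{-\Omega(t,X)}
\ll_R\frac{n}{j^{0.57}\bigl(\log(2\min(X,M_j))\bigr)^{3/4}}.
\]
Here we used $9/4-1.21\log4>0.57$.

The values of $j$ with $X\le M_j$ contribute
\[
\ll_R n\sum_{j\ge\log_2H}j^{-1.32}\ll n(\log H)^{-0.32}.
\]
For the remaining values we have $j\gg\log n$, and the numbers $M_j\ge1$ form a geometric progression with $O_R(\log n)$ terms. Their contribution is $\ll_R n(\log n)^{-0.57+1/4}=o(n)$. It remains to take $H$ large.
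\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $n$ be large, put $L=\log\log n$, and let $A\subseteq[n]$ contain no lcm triple. Put $\ell_j=L/K^j$, and let $m$ be the largest integer with $\ell_m/K\ge\log L$. Then
\[
m=\frac{\log L}{\log K}-O(\log\log L),\qquad\sum_{j=1}^m\frac1{\ell_j}\le1.
\]
Let $P_j$ be the set of primes with level in $(\ell_j/K,\ell_j]$, and let $P=P_1\cup\dots\cup P_m$. The sets $P_j$ are disjoint, and every $p\in P$ satisfies $p>\log n$ and $\log p\le(\log n)^{1/K}$.

Write each $a\le n$ as $a=sr$, where $s$ is composed of primes from $P$ and $r$ has no prime factor in $P$. The number of $a$ for which $s$ is not squarefree is at most $\sum_{p>\log n}n/p^2\ll n/\log n$. Also,
\[
\sum_{a\le n}\ \sum_{p\in P,\ p\mid a}\log p\le n\sum_{p\in P}\frac{\log p}p\ll n(\log n)^{1/K},
\]
so $s$ is squarefree and larger than $\sqrt n$ for only $O(n(\log n)^{1/K-1})$ integers $a$. Both quantities are negligible. We may therefore assume that $s\in S(P)$ and $s\le\sqrt n$ for every $a\in A$.

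For $s\in S(P)$, let $N(s)$ be the number of $r$ without a prime factor in $P$ such that $sr\in A$. Thus $|A|=\sum_sN(s)$.

Apply Lemma~\ref{lem-block} with $\eps=10^{-4}$ to each $P_j$, and take the resulting sets $T_1,\dots,T_m$ independently. Let
\[
C=\{s_1s_2\cdots s_m:\ s_j\in T_j\},
\]
and let $d$ be the number of triples among the $T_j$. Then $|C|=3^d$, and all elements of $C$ lie between $s_0:=\min C$ and $es_0$. A uniformly chosen element of $C$ has distribution $\mu_P$. Consequently
\begin{equation}\label{eq-average}
|A|=\EE\Bigl(3^{-d}\sum_{s\in C}\frac{N(s)}{\mu_P(s)}\Bigr)\le\EE\Bigl(\frac{es_0}{3^dV(P)}\sum_{s\in C}N(s)\Bigr).
\end{equation}

Fix $C$, and identify it with $\mathbb F_3^d$ by labelling the elements of each triple $T_j$ with $0,1,2$. Consider three elements of $C$ forming a line. In every block $P_j$ their parts are either equal or form an lcm triple. Hence the three elements form an lcm triple, and so do their multiples by any $r$. By Lemma~\ref{lem-cap}, each $r$ satisfies $sr\in A$ for only $O(2.756^d)$ elements $s\in C$.

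If $s_0>\sqrt n$, then $N(s)=0$ on $C$. Otherwise, only the integers $r\le n/s_0$ without a prime factor in $P$ are relevant. Every prime of $P$ is at most $n/s_0$, so by Lemma~\ref{lem-standard} (3) their number is
\[
\ll\frac n{s_0}\exp\Bigl(-\sum_{p\in P}\frac1p\Bigr)\le\frac{nV(P)}{s_0}.
\]
In both cases $\sum_{s\in C}N(s)\ll2.756^d\,nV(P)/s_0$. Now \eqref{eq-average} and the independence of the $T_j$ give
\[
|A|\ll n\,\EE\Bigl(\frac{2.756}3\Bigr)^d\le n\Bigl(\frac{2.756}3+10^{-4}\Bigr)^m\le0.9188^m\,n.
\]
Since $\log(1/0.9188)/\log11.2>0.03504$, we conclude that $|A|\ll nL^{-0.035}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Call an integer \emph{spread} if it has no divisors $d,d'$ with $d<d'<2d$. The spread integers in $(n/2,n]$ contain no lcm triple. Indeed, in the notation of Lemma~\ref{lem-shape}, the distinct numbers $x_2$ and $x_3$ would divide $a_1$, while $x_2/x_3=a_3/a_2$ would lie strictly between $1/2$ and $2$. So it suffices to construct many spread integers in $(n/2,n]$.

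Let $n$ be large, and put
\[
L=\log\log n,\qquad q=\lfloor\sqrt L\rfloor,\qquad b=q\log3,\qquad m=\Bigl\lfloor\frac{L-3q}b\Bigr\rfloor.
\]
For $1\le j\le m$, let $I_j$ be the set of primes with level in $(2q+(j-1)b,\ 2q+jb]$. Then $\sum_{p\in I_j}1/p=b+o(1)$. We choose $q$ primes from $I_1$, then $q$ primes from $I_2$, and so on, one at a time, keeping their product squarefree and spread.

Suppose that the current product is $s'$ and the next prime is to come from $I_j$. The prime $p$ is admissible unless
\[
\frac{d'}{2d}<p<\frac{2d'}d
\]
for some divisors $d,d'$ of $s'$. (This also excludes the primes dividing $s'$.) There are at most $3^{jq}=e^{jb}$ different ratios $d'/d$. By Lemma~\ref{lem-standard} (2) with $\eta=1$, the reciprocals of the excluded primes of $I_j$ add up to
\[
\ll e^{jb}e^{-2q-(j-1)b}=e^{(\log3-2)q}=o(1).
\]
Hence, at every step, the reciprocals of the admissible primes add up to at least $b-1$.

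Let $\mathcal S$ be the set of final products. Each of them arises from at most $(q!)^m$ sequences of choices. Using Stirling's formula, $qm=L/\log3+O(\sqrt L)$ and $m\ll\sqrt L$, we get
\[
\sum_{s\in\mathcal S}\frac1s\ge\Bigl(\frac{(b-1)^q}{q!}\Bigr)^m=(e\log3)^{qm}e^{-O(m\log q)}=\exp\bigl((1-\beta)L-O(\sqrt L\log L)\bigr).
\]

Every $s\in\mathcal S$ satisfies $\log s\le Le^{L-q}\le\frac14\log n$. There are $\gg n/(s\log n)$ primes $p$ in $(n/(2s),n/s]$. Each of them exceeds $2s$, so $sp$ is spread, and it determines both $s$ and $p$. Therefore
\[
f_3(n)\gg\frac n{\log n}\sum_{s\in\mathcal S}\frac1s\ge\frac n{(\log n)^\beta}\exp\bigl(-O(\sqrt L\log L)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-k4}]
Let $f_{k,H}(n)$ be the largest size of a subset of $[n]$ containing no lcm $k$-tuple of height at most $H$. First we find the limit of $f_{k,H}(n)/n$.

Write each integer as $sr$, where all prime factors of $s$ are at most $H$ and all prime factors of $r$ exceed $H$. By Lemma~\ref{lem-shape}, some integers form an lcm $k$-tuple of height at most $H$ exactly when they have the same $r$ and their parts $s$ form such a tuple. Let $\rho(i)=\rho_{k,H}(i)$ be the largest size of a set of $H$-smooth integers up to $i$ containing no such tuple. Then
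\[
f_{k,H}(n)=\sum_r\rho(\lfloor n/r\rfloor),
\]
where $r$ runs over the integers up to $n$ without a prime factor $p\le H$.

For fixed $i$, the number of such $r$ with $\lfloor n/r\rfloor=i$ is
\[
\frac n{i(i+1)}\prod_{p\le H}\Bigl(1-\frac1p\Bigr)+O_H(1).
\]
As $\rho(i)\le(1+\log_2i)^{\pi(H)}$, the terms with $r\le n/I$ contribute $O_H(n(\log I)^{\pi(H)}/I)$ for every $I\ge2$. Letting first $n$ and then $I$ tend to infinity, we see that $f_{k,H}(n)/n$ converges to
\begin{equation}\label{eq-gamma}
\gamma_{k,H}:=\prod_{p\le H}\Bigl(1-\frac1p\Bigr)\sum_{i=1}^\infty\frac{\rho_{k,H}(i)}{i(i+1)}.
\end{equation}
Put $c_k=\inf_H\gamma_{k,H}$. Since $f_k(n)\le f_{k,H}(n)$, we have $\limsup f_k(n)/n\le c_k$.

For the lower bound, fix $R\ge2$ and $\eps>0$, and take $H$ from Lemma~\ref{lem-three}. Let $G$ be the set of integers in $(n/R,n]$ that have no divisor of the form described there. We claim that every lcm $k$-tuple in $G$ has height at most $H$. Otherwise, in the notation of Lemma~\ref{lem-shape}, we may assume that $x_1=\max x_i>H$. All ratios $x_i/x_j$ are less than $R$, and $x_1x_2x_3$ divides $a_4$. This contradicts $a_4\in G$.

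Intersecting an extremal set for $f_{k,H}(n)$ with $G$ therefore gives
\[
f_k(n)\ge f_{k,H}(n)-\frac nR-\eps n
\]
for large $n$. Thus $\liminf f_k(n)/n\ge c_k-1/R-\eps$. As $R$ and $\eps$ are arbitrary, $f_k(n)/n$ tends to $c_k$.

To see that $c_k>0$, take $R=2$ and $\eps=1/4$, so that $|G|\ge n/4$. An element of $G$ lies in at most $H^k$ tuples of height at most $H$. A greedy choice now gives a subset of $G$ with at least $|G|/(kH^k+1)$ elements and no lcm $k$-tuple.

Finally, let $Q=p_1\cdots p_k$ be the product of the first $k$ primes. The sets $\{tQ/p_1,\dots,tQ/p_k\}$ with $t\le n/Q$ and $\gcd(t,Q)=1$ are $\gg_kn$ pairwise disjoint lcm $k$-tuples in $[n]$. Hence $c_k<1$.
\end{proof}

\section{Concluding remarks and open problems}

We have shown that $f_k(n)/n$ converges for every $k\ge3$, and that the limit vanishes only for $k=3$. The difference comes from close divisors. A typical integer has many coprime pairs of large divisors of nearly equal size, while large triples of this kind are rare.

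The main remaining task is to close the gap between Theorems~\ref{thm-upper} and~\ref{thm-lower}.

\begin{problem}\label{prob-power}
Is there a constant $c>0$ such that $f_3(n)\ll n/(\log n)^c$?
\end{problem}

\begin{problem}
Is it true that $f_3(n)=n/(\log n)^{\beta+o(1)}$?
\end{problem}

Our proof of Theorem~\ref{thm-upper} uses only about $\log\log\log n$ coordinates, so it cannot answer Problem~\ref{prob-power}. A positive answer would also save a power of $\log n$ in the number of spread integers up to $n$. The best upper bound for that number known to us is Stef's estimate $n\exp(-c\sqrt{\log\log n})$; see \cite{TenSurvey}.

The numbers $\gamma_{k,H}$ give upper bounds for $c_k$. The matching lower bounds in our proof require values of $H$ far too large for computation.

\begin{problem}
Determine $c_4$ to two decimal places. How fast does $1-c_k$ decay as $k\to\infty$?
\end{problem}

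\end{document}
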